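\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sttilt}{\operatorname{s\tau\text{-}tilt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\modd}{\mathsf{mod}}

\begin{document}
\title[$\tau$-tilting modules over preprojective algebras]{Classifying $\tau$-tilting modules over Dynkin preprojective algebras by counting dimensions}
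\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mizuno's bijection between a Weyl group of type $ADE$ and the basic support $\tau$-tilting modules over the corresponding preprojective algebra $\La$. These modules are exactly the ideals $I$ with $\Hom_\La(I,\La/I)=0$, and this vanishing says that the dimension vector of $\La/I$ lies on a certain sphere. The proof uses no mutation theory, no extended Dynkin quiver and no verification of braid relations. The same dimension count determines the partial order, the $g$-matrices and all torsion pairs.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The preprojective algebra of a quiver, which goes back to Gelfand and Ponomarev \cite{GP}, is closely tied to the Coxeter group of the quiver. Iyama--Reiten \cite{IR} and Buan--Iyama--Reiten--Scott \cite{BIRS} attached an ideal $I_w$ to each element $w$ of this group, and showed that it is a tilting module in the non-Dynkin case. In the Dynkin case, Mizuno \cite{M} proved that these ideals are precisely the basic support $\tau$-tilting modules in the sense of \cite{AIR}. His theorem underlies much later work, such as \cite{IRRT,T}.

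Let $Q$ be a Dynkin quiver with vertices $1,\dots,n$, Weyl group $W$ and preprojective algebra $\La$. Put $I_i=\La(1-e_i)\La$, and let $\langle I_1,\dots,I_n\rangle$ be the set of all finite products of these ideals, including the empty product $\La$. The purpose of this paper is to give an elementary proof of the following result \cite[Theorem 2.21]{M}.

\begin{thm}[Theorem \ref{main}]\label{intro main}
The following sets are in bijection.
\begin{itemize}
\item[(a)] The Weyl group $W$.
\item[(b)] The set of ideals $\langle I_1,\dots,I_n\rangle$.
\item[(c)] The set $\sttilt\La$ of basic support $\tau$-tilting $\La$-modules, up to isomorphism.
\item[(d)] The set $\sttilt\La^{\op}$.
\end{itemize}
An element with reduced expression $w=s_{i_1}\cdots s_{i_k}$ corresponds to the ideal $I_w=I_{i_1}\cdots I_{i_k}$, viewed as a right module in {\rm(c)} and as a left module in {\rm(d)}.
\end{thm}

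The proof in \cite{M} has three parts. The bijection between (a) and (b) is deduced from \cite[Theorem III.1.9]{BIRS} by passing to the completed preprojective algebra of an extended Dynkin quiver. Next, minimal approximations are computed to identify multiplication by $I_i$ with a mutation. Finally, \cite[Corollary 2.38]{AIR} shows that a finite component of the mutation graph is the whole graph. The extension to symmetrizable Cartan matrices by Fu and Geng \cite{FG} also proceeds by mutation. In type $A$, Iyama and Zhang \cite{IZ} recover the theorem from their classification of tilting modules over the Auslander algebra of $K[x]/(x^n)$.

We replace all three parts by the study of one condition on an ideal $I$, namely $\Hom_\La(I,\La/I)=0$. The symmetry of $\Ext^1_\La$ shows directly that the ideals satisfying it form a set of representatives for $\sttilt\La$. To list them, let $\rho$ be the sum of the fundamental weights and put $\la(I)=\rho-[\La/I]$, where the brackets denote the dimension vector. For any two-sided ideals $I$ and $J$ we prove
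\[
\dim\Hom_\La(I,\La/J)\le(\rho,\rho)-(\la(I),\la(J)),\qquad\text{with equality if and only if }J\subset I.
\]
So our condition says that $\la(I)$ has the same length as $\rho$, and an ideal satisfying it is determined by $\la(I)$. The set of these weights is then easily seen to be the orbit $W\rho$. The independence of $I_w$ from the reduced expression is a consequence, not an input.

Beyond basic module theory, we quote three classical facts: $\La$ is finite dimensional, lengths in $W$ are governed by signs of roots, and $\tau$-rigidity has a description in terms of $\Ext^1$. We also use a dimension formula of Crawley-Boevey \cite{CB}, valid for every quiver, whose short proof is included. The other principal results of \cite{M} follow by the same method.

\begin{thm}[Theorems \ref{order}, \ref{gvector} and \ref{torsion}]
Let $u,w\in W$.
\begin{itemize}
\item[(a)] We have $u\le_L w$ in the left weak order if and only if $\Fac I_u\supset\Fac I_w$.
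\item[(b)] The $g$-matrix of $I_w$ is the matrix of $w^{-1}$ in the basis of fundamental weights. In particular, the cones of the $I_w$ are the Weyl chambers.
\item[(c)] The torsion pairs in $\modd\La$ are exactly the pairs $(\Fac I_w,\Sub(\La/I_w))$.
\end{itemize}
\end{thm}

Several of the ideas have precedents. Torsion submodules of injective modules appear as Ext-injective objects in \cite{AS}. The coincidence of Ext-projectives and Ext-injectives for preprojective algebras is exploited in \cite{BIRS,GLS}, and the torsion pairs attached to $I_w$ are studied in \cite{BIRS,BKT}. The dimension vector of $\La/I_w$ is known; see \cite{AIRT}. The closest relative of our subsection \ref{bijection} is the work of Baumann and Kamnitzer \cite[Section 3]{BK}, which builds on Nakajima and Saito. They use Crawley-Boevey's formula, and modifications of a module at one vertex, to show that a set of weights is $W$-stable. They then use reflection functors to show that an extremal weight determines a unique module; see also \cite{ST}. The number $(\rho,\rho)-(\la,\la)$ is familiar as the dimension of a quiver variety \cite{N}. What we believe to be new is the use of the displayed inequality, together with the direct argument of subsection \ref{ideals}, to obtain the classification.

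Section \ref{preli} collects the background. Section \ref{ideals and W} proves Theorem \ref{intro main} and then treats the partial order. Section \ref{cones} computes the $g$-matrices, and section \ref{further} classifies the torsion pairs.

\medskip
\textbf{Notations.}
The base field $K$ is arbitrary. Modules are finite dimensional right modules unless we say otherwise, and they form the category $\modd\La$. We write $\hom(X,Y)=\dim_K\Hom_\La(X,Y)$ and $\ext(X,Y)=\dim_K\Ext^1_\La(X,Y)$. The factor modules and the submodules of the modules $X^m$, $m\ge0$, form the subcategories $\Fac X$ and $\Sub X$. We write $|X|$ for the number of isomorphism classes of indecomposable summands of $X$, and $c(X)$ for the number of isomorphism classes of composition factors of $X$. An arrow $a$ goes from $s(a)$ to $t(a)$, and paths are composed from left to right.

\section{Preliminaries}\label{preli}

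\subsection{Weyl groups}
Throughout, $Q$ is a quiver of type $A$, $D$ or $E$. Its double $\overline Q$ has an additional arrow $a^*:t(a)\to s(a)$ for each $a\in Q_1$. For $a\in Q_1$ put $a^{**}=a$, $\varepsilon(a)=1$ and $\varepsilon(a^*)=-1$.

Let $V$ be the real vector space with basis $\al_1,\dots,\al_n$ and positive definite symmetric form
\[
\Big(\sum_i x_i\al_i,\sum_i y_i\al_i\Big)=2\sum_i x_iy_i-\sum_{a\in\overline Q_1}x_{s(a)}y_{t(a)}.
\]
The Weyl group $W$ is generated by the isometries $s_i(x)=x-(x,\al_i)\al_i$, and $l$ denotes its length function. Let $\varpi_1,\dots,\varpi_n$ be the basis dual to $\al_1,\dots,\al_n$, and put $\rho=\varpi_1+\dots+\varpi_n$.

The root $w\al_i$ is positive if $l(ws_i)>l(w)$ and negative if $l(ws_i)<l(w)$ \cite[Theorem 5.4]{H}. Since $(w^{-1}\rho,\al_i)=(\rho,w\al_i)$ is the sum of the coordinates of this root, we get
\begin{equation}\label{sign}
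(w^{-1}\rho,\al_i)>0\ \text{ if } l(ws_i)>l(w),\qquad (w^{-1}\rho,\al_i)<0\ \text{ if } l(ws_i)<l(w).
\end{equation}
Each $w\ne\id$ falls under the second case for some $i$. Hence $\rho$ has trivial stabilizer in $W$.

\subsection{Preprojective algebras}
The preprojective algebra of $Q$ is
\[
\La=K\overline Q\Big/\Big\langle\sum_{a\in\overline Q_1}\varepsilon(a)aa^*\Big\rangle.
\]
It is finite dimensional (see for instance \cite{BBK}), and its simple modules are the one-dimensional modules $S_i=\La/I_i$. For a module $X$ put $X_i=Xe_i$ and $[X]=\sum_i(\dim X_i)\al_i$. Then
\[
(\varpi_i,[X])=\hom(e_i\La,X),\qquad(\rho,[X])=\dim X.
\]

We recall Crawley-Boevey's formula together with its standard proof.

\begin{prop}[{\cite[Lemma 1]{CB}}]\label{CB}
For all $X,Y\in\modd\La$ we have
\[
([X],[Y])=\hom(X,Y)-\ext(X,Y)+\hom(Y,X).
\]
\end{prop}

\begin{proof}
A module $X$ is given by linear maps $X_a:X_{s(a)}\to X_{t(a)}$, for $a\in\overline Q_1$, such that $\sum_a\varepsilon(a)X_aX_{a^*}=0$. Consider the complex
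\[
\bigoplus_i\Hom_K(X_i,Y_i)\xrightarrow{d^0}\bigoplus_{a\in\overline Q_1}\Hom_K(X_{s(a)},Y_{t(a)})\xrightarrow{d^1}\bigoplus_i\Hom_K(X_i,Y_i),
\]
where $d^0(f)=(Y_af-fX_a)_a$ and $d^1(h)=\sum_a\varepsilon(a)(Y_ah_{a^*}+h_aX_{a^*})$. Its Euler characteristic is $([X],[Y])$, and $\Ker d^0=\Hom_\La(X,Y)$.

The matrices $\left(\begin{smallmatrix}Y_a&h_a\\0&X_a\end{smallmatrix}\right)$ define a $\La$-module exactly when $d^1(h)=0$. Two such extensions of $X$ by $Y$ are equivalent exactly when the two choices of $h$ differ by an element of $\Img d^0$. Thus the middle cohomology is $\Ext^1_\La(X,Y)$.

The trace pairing identifies the dual of the last term with $\bigoplus_i\Hom_K(Y_i,X_i)$. For $g$ in this space,
\[
\Tr(g\,d^1(h))=\sum_a\varepsilon(a)\Tr\big((X_{a^*}g-gY_{a^*})h_a\big).
\]
So the annihilator of $\Img d^1$ is $\Hom_\La(Y,X)$, and the cokernel of $d^1$ has dimension $\hom(Y,X)$.
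\end{proof}

In particular,
\begin{equation}\label{symmetry}
\ext(X,Y)=\ext(Y,X).
\end{equation}
Taking $Y=\La$ shows that $\La$ is selfinjective. Therefore $e_j\La$ is the injective hull of $S_{\sigma(j)}$ for a permutation $\sigma$ of the vertices, and every module embeds in some $\La^m$.

\subsection{Support $\tau$-tilting modules}

\begin{defi}[\cite{AIR}]
A module $T$ over a finite dimensional algebra $A$ is \emph{$\tau$-rigid} if $\Hom_A(T,\tau T)=0$, where $\tau$ is the Auslander--Reiten translation. It is \emph{$\tau$-tilting} if in addition $|T|=|A|$. It is \emph{support $\tau$-tilting} if it is a $\tau$-tilting module over $A/\langle e\rangle$ for some idempotent $e$.
\end{defi}

By Auslander and Smal{\o} \cite[Proposition 5.8]{AS}, an $A$-module $T$ is $\tau$-rigid if and only if $\Ext^1_A(T,\Fac T)=0$. This lets us remove $\tau$ from the discussion.

\begin{lemm}\label{criterion}
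Let $T\in\modd\La$.
\begin{itemize}
\item[(a)] If $T$ is support $\tau$-tilting, then $\Ext^1_\La(T,\Fac T)=0$ and $|T|\ge c(T)$.
\item[(b)] If $\Ext^1_\La(T,\Fac T)=0$ and $|T|=c(T)$, then $T$ is support $\tau$-tilting.
\end{itemize}
\end{lemm}

\begin{proof}
Let $e$ be an idempotent with $Te=0$, and put $A=\La/\langle e\rangle$. Since $\modd A$ is closed under factor modules and extensions in $\modd\La$, the module $T$ is $\tau$-rigid over $A$ if and only if $\Ext^1_\La(T,\Fac T)=0$. Also $|A|$ is the number of simple $A$-modules. So $|A|\ge c(T)$, with equality when $e$ is the sum of all $e_i$ with $Te_i=0$.
\end{proof}

\section{Torsion ideals and the Weyl group}\label{ideals and W}

In this section we compare both $\sttilt\La$ and $W$ with a single class of ideals. The two comparisons are independent of each other.

\subsection{Torsion ideals and support $\tau$-tilting modules}\label{ideals}

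\begin{defi}
A \emph{torsion ideal} is a right ideal $I$ of $\La$ with $\Hom_\La(I,\La/I)=0$.
\end{defi}

If $I$ is a torsion ideal, then every homomorphism $I\to\La$ has image in $I$. Applied to left multiplications, this shows that $I$ is two-sided. It also shows that isomorphic torsion ideals are equal. Our goal in this subsection is the following statement.

\begin{thm}\label{representatives}
Every torsion ideal is a basic support $\tau$-tilting module, and every basic support $\tau$-tilting module is isomorphic to exactly one torsion ideal.
\end{thm}

\begin{proof}
Let $I$ be a torsion ideal. For $X\in\Fac I$, both ends of the exact sequence
\[
\Hom_\La(X,\La/I)\to\Ext^1_\La(X,I)\to\Ext^1_\La(X,\La)
\]
vanish. By \eqref{symmetry} we get $\Ext^1_\La(I,\Fac I)=0$.

In the decomposition $I=\bigoplus_je_jI$, each nonzero summand $e_jI\subset e_j\La$ has simple socle $S_{\sigma(j)}$. So $I$ is basic, and $|I|$ is the number of $j$ with $e_jI\neq0$. Every homomorphism $I\to e_j\La$ has image in $e_jI$. Hence $e_jI\ne0$ if and only if $\Hom_\La(I,e_j\La)\ne0$, that is, if and only if $S_{\sigma(j)}$ is a composition factor of $I$. Thus $|I|=c(I)$, and $I$ is support $\tau$-tilting by Lemma \ref{criterion}(b).

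Conversely, let $T$ be a basic support $\tau$-tilting module. Let $I\in\Fac T$ be the sum of the images of all homomorphisms $T\to\La$. In the exact sequence
\[
\Hom_\La(T,\La)\to\Hom_\La(T,\La/I)\to\Ext^1_\La(T,I),
\]
the first map is zero by construction, and the last term is zero by Lemma \ref{criterion}(a). So $\Hom_\La(T,\La/I)=0$, and $I$ is a torsion ideal.

An embedding $T\to\La^m$ has image in $I^m$, so it gives an exact sequence
\[
0\to T\to I^m\to C\to0
\]
with $C\in\Fac T$. This splits, because $\ext(C,T)=\ext(T,C)=0$. As $T$ is basic, it is a direct summand of $I$. Since $I$ is basic and $|I|=c(I)\le c(T)\le|T|$, we conclude that $T\cong I$. Uniqueness was noted above.
\end{proof}

\subsection{Bijection between torsion ideals and the Weyl group}\label{bijection}

For a two-sided ideal $I$ put
\[
\la_j(I)=\varpi_j-[e_j\La/e_jI],\qquad\la(I)=\sum_j\la_j(I)=\rho-[\La/I].
\]
We call $\la(I)$ the \emph{weight} of $I$. We shall prove the following classification.

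\begin{thm}\label{orbit}
For each $w\in W$ there is a unique torsion ideal $I_w$ of weight $w^{-1}\rho$. The map $w\mapsto I_w$ is a bijection from $W$ to the set of torsion ideals, and
\begin{equation}\label{product}
I_wI_i=\begin{cases}I_{ws_i}&\text{if }l(ws_i)>l(w),\\ I_w&\text{if }l(ws_i)<l(w).\end{cases}
\end{equation}
\end{thm}

The proof consists of one identity and two applications of it.

\begin{lemm}\label{identity}
For a two-sided ideal $I$ and a module $X$ we have
\begin{align}
(\la_j(I),[X])&=\hom(e_jI,X)-\hom(X,e_j\La/e_jI),\label{key j}\\
(\la(I),[X])&=\hom(I,X)-\hom(X,\La/I).\label{key}
\end{align}
\end{lemm}

\begin{proof}
Put $M=e_j\La/e_jI$. The exact sequence
\[
0\to\Hom_\La(M,X)\to\Hom_\La(e_j\La,X)\to\Hom_\La(e_jI,X)\to\Ext^1_\La(M,X)\to0
\]
and Proposition \ref{CB} give
\[
\hom(e_jI,X)=(\varpi_j,[X])-\hom(M,X)+\ext(M,X)=(\varpi_j-[M],[X])+\hom(X,M).
\]
This is \eqref{key j}, and summing over $j$ gives \eqref{key}.
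\end{proof}

We first take $X=\La/J$ in \eqref{key}.

\begin{lemm}\label{sphere}
For two-sided ideals $I$ and $J$ we have
\[
\hom(I,\La/J)\le(\rho,\rho)-(\la(I),\la(J)),
\]
with equality if and only if $J\subset I$. In particular:
\begin{itemize}
\item[(a)] $I$ is a torsion ideal if and only if $(\la(I),\la(I))=(\rho,\rho)$.
\item[(b)] Two torsion ideals of the same weight are equal.
\end{itemize}
\end{lemm}

\begin{proof}
By \eqref{key},
\[
\hom(I,\La/J)=(\la(I),\rho-\la(J))+\hom(\La/J,\La/I).
\]
Now $\Hom_\La(\La/J,\La/I)\cong\{x\in\La/I\mid xJ=0\}$. Its dimension is at most $\dim\La/I=(\rho,\rho-\la(I))$, with equality if and only if $J\subset I$. This proves the first assertion, and (a) is the case $J=I$.

If $I$ and $J$ are torsion ideals of the same weight, then the right hand side of the inequality is zero by (a). So equality holds and $J\subset I$. By symmetry $I=J$.
\end{proof}

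Next we take $X=S_i$.

\begin{lemm}\label{reflect}
Let $I$ be a torsion ideal, let $i$ be a vertex, and put $m=(\la(I),\al_i)$.
\begin{itemize}
\item[(a)] If $m\ge0$, then $\Hom_\La(S_i,\La/I)=0$, and $II_i$ is a torsion ideal of weight $s_i\la(I)$.
\item[(b)] If $m\le0$, then $II_i=I$, and $I$ is contained in a torsion ideal of weight $s_i\la(I)$.
\end{itemize}
\end{lemm}

\begin{proof}
Put $p=\hom(I,S_i)$ and $q=\hom(S_i,\La/I)$, so that $m=p-q$ by \eqref{key}. One of $p$ and $q$ is zero, since otherwise there would be a nonzero composite $I\twoheadrightarrow S_i\hookrightarrow\La/I$.

Consider the two-sided ideals
\[
II_i\ \subset\ I\ \subset\ I':=\{x\in\La\mid xI_i\subset I\}.
\]
The module $I/II_i$ is the largest factor module of $I$ annihilated by $I_i$, and $I'/I$ is the largest such submodule of $\La/I$. Hence $I/II_i\cong S_i^p$ and $I'/I\cong S_i^q$.

If $m\ge0$, then $q=0$ and $\la(II_i)=\la(I)-p\al_i=s_i\la(I)$. If $m\le0$, then $p=0$, so $II_i=I$, and $\la(I')=\la(I)+q\al_i=s_i\la(I)$. Since $s_i$ is an isometry, a two-sided ideal of weight $s_i\la(I)$ is a torsion ideal by Lemma \ref{sphere}(a).
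\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
The set of weights of torsion ideals contains $\la(\La)=\rho$, and it is stable under each $s_i$ by Lemma \ref{reflect}. So it contains $W\rho$.

Conversely, we show that $\la(I)\in W\rho$ for every torsion ideal $I$, by induction on $\dim\La/I$. If $I\neq\La$, choose a simple submodule $S_i$ of $\La/I$. Then $(\la(I),\al_i)<0$ by Lemma \ref{reflect}(a). By part (b) of that lemma, $I$ is contained in a torsion ideal of weight $s_i\la(I)$, and the containment is proper because $s_i\la(I)\ne\la(I)$. Hence $s_i\la(I)\in W\rho$, and so $\la(I)\in W\rho$.

By Lemma \ref{sphere}(b), the weight is therefore a bijection from torsion ideals to $W\rho$. Since $\rho$ has trivial stabilizer, $w\mapsto I_w$ is a bijection. Formula \eqref{product} follows from Lemma \ref{reflect} and \eqref{sign}, because $s_iw^{-1}\rho=(ws_i)^{-1}\rho$.
\end{proof}

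It remains to put the two subsections together.

\begin{thm}\label{main}
We have $I_w=I_{i_1}\cdots I_{i_k}$ for every reduced expression $w=s_{i_1}\cdots s_{i_k}$. The map $w\mapsto I_w$ gives bijections from $W$ to each of the sets $\langle I_1,\dots,I_n\rangle$, $\sttilt\La$ and $\sttilt\La^{\op}$.
\end{thm}

\begin{proof}
Starting from $I_{\id}=\La$, formula \eqref{product} gives the first assertion. It also shows that every product of the ideals $I_i$ is some $I_w$. Thus $\langle I_1,\dots,I_n\rangle$ is the set of torsion ideals, and Theorems \ref{orbit} and \ref{representatives} give the first two bijections.

The algebra $\La^{\op}$ is the preprojective algebra of the opposite quiver. It has the same ideals $I_i$, and products are only reversed, so it has the same set $\langle I_1,\dots,I_n\rangle$. By what we have just proved, applied to $\La^{\op}$, this set is also a set of representatives for $\sttilt\La^{\op}$.
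\end{proof}

\begin{exam}
In type $A_2$ we have $\rho=\al_1+\al_2$ and $(\rho,\rho)=2$. The weights of the torsion ideals are the six roots:
\[
\begin{array}{c|cccccc}
w&\id&s_1&s_2&s_1s_2&s_2s_1&s_1s_2s_1\\\hline
I_w&\La&S_2\oplus e_2\La&e_1\La\oplus S_1&S_1&S_2&0\\
\la(I_w)&\rho&\al_2&\al_1&-\al_2&-\al_1&-\rho
\end{array}
\]
The radical $J\cong S_1\oplus S_2$ has weight $0$, and $\hom(J,\La/J)=2$, in agreement with Lemma \ref{sphere}.
\end{exam}

\subsection{Partial orders}

The set $\sttilt\La$ is ordered by inclusion of the categories $\Fac T$. The left weak order on $W$ is given by $u\le_Lw$ if $w=vu$ for some $v$ with $l(w)=l(v)+l(u)$. The next result, which is \cite[Theorem 2.30]{M}, says that our bijection is an anti-isomorphism.

\begin{thm}\label{order}
For $u,w\in W$ we have $u\le_Lw$ if and only if $I_w\in\Fac I_u$.
\end{thm}

\begin{proof}
If $w=vu$ and the lengths add, then $I_w=I_vI_u=\sum_{x\in I_v}xI_u$ lies in $\Fac I_u$.

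For the converse we use induction on $l(u)$, the case $u=\id$ being clear. Write $u=s_iy$ with $l(y)=l(u)-1$. Then $I_w\in\Fac I_u\subset\Fac I_y$, so by induction $w=vy$ with $l(w)=l(v)+l(y)$. We have $I_u=I_iI_y\subset I_y$, and the module $B=I_y/I_u$ has dimension vector
\[
[B]=\la(I_y)-\la(I_u)=y^{-1}(\rho-s_i\rho)=y^{-1}\al_i.
\]
Since $B\subset\La/I_u$ and $I_w\in\Fac I_u$, we have $\Hom_\La(I_w,B)=0$. By \eqref{key},
\[
(v^{-1}\rho,\al_i)=(w^{-1}\rho,y^{-1}\al_i)=(\la(I_w),[B])\le0.
\]
Hence $l(vs_i)=l(v)-1$ by \eqref{sign}. So the lengths add in $w=(vs_i)u$.
\end{proof}

\section{$g$-matrices and cones}\label{cones}

In this section we show that the summands $\la_j(I_w)$ of the weight are the $g$-vectors of $I_w$.

\begin{defi}
Let $\bigoplus_i(e_i\La)^{b_i}\to\bigoplus_i(e_i\La)^{a_i}\to X\to0$ be a minimal projective presentation, and put $g(X)=\sum_i(a_i-b_i)\varpi_i$. As in \cite[Section 3]{M}, the \emph{$g$-vectors} of $I_w$ are
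\[
g^j(w)=\begin{cases}g(e_jI_w)&\text{if }e_jI_w\ne0,\\-\varpi_{\sigma(j)}&\text{if }e_jI_w=0.\end{cases}
\]
Their coordinates in the basis $\varpi_1,\dots,\varpi_n$ are the columns of the \emph{$g$-matrix} of $I_w$. The \emph{cone} of $I_w$ is $C(w)=\sum_j\mathbb R_{>0}\,g^j(w)$.
\end{defi}

\begin{thm}\label{gvector}
For all $w$ and $j$ we have $g^j(w)=\la_j(I_w)=w^{-1}\varpi_j$. Hence the $g$-matrix of $I_w$ is the matrix of $w^{-1}$, and $C(w)=w^{-1}C_0$, where $C_0=\sum_j\mathbb R_{>0}\varpi_j$ is the fundamental chamber.
\end{thm}

\begin{proof}
Put $N=e_jI_w$ and $M=e_j\La/N$. By \eqref{key j},
\begin{equation}\label{coordinate}
(\la_j(I_w),\al_i)=\hom(N,S_i)-\hom(S_i,M).
\end{equation}
If $N=0$, this says that $\la_j(I_w)=-\varpi_{\sigma(j)}$. If $N\ne0$, then $N$ contains the socle of the injective module $e_j\La$, so $\Hom_\La(S_i,M)\cong\Ext^1_\La(S_i,N)$. By \eqref{symmetry}, the right hand side of \eqref{coordinate} is then $\hom(N,S_i)-\ext(N,S_i)$, which is the coefficient of $\varpi_i$ in $g(N)$. This proves the first equality.

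The second equality is clear for $w=\id$. Suppose that $l(ws_i)>l(w)$. Then $\hom(S_i,M)=0$ by \eqref{sign} and Lemma \ref{reflect}(a). So \eqref{coordinate} gives $N/NI_i\cong S_i^p$ with $p=(\la_j(I_w),\al_i)$. As $NI_i=e_jI_{ws_i}$, we obtain $\la_j(I_{ws_i})=s_i\la_j(I_w)$. Induction on the length finishes the proof.
\end{proof}

The matrix of $w^{-1}$ in the basis of fundamental weights is the matrix denoted $\sigma^*(w)$ in \cite{M}.

\section{Further connections}\label{further}

A \emph{torsion pair} in $\modd\La$ is a pair $(\TT,\FF)$ of full subcategories, each of which is the $\Hom$-orthogonal of the other, with $\Hom_\La(\TT,\FF)=0$. Every module $X$ then has a unique submodule $tX\in\TT$ with $X/tX\in\FF$. Each torsion class and each torsion-free class belongs to exactly one torsion pair. In \cite[Section 4]{M} these classes are determined using a general finiteness theorem, now contained in \cite{DIJ}. Here we can argue directly.

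\begin{thm}\label{torsion}
The map $w\mapsto(\Fac I_w,\Sub(\La/I_w))$ is a bijection from $W$ to the set of torsion pairs in $\modd\La$.
\end{thm}

\begin{proof}
For any torsion pair, $t\La$ is a torsion ideal. Every torsion ideal $I$ arises in this way, from the torsion class $\{X\mid\Hom_\La(X,\La/I)=0\}$. It therefore suffices to show that a torsion pair with $t\La=I=I_w$ has $\TT\subset\Fac I$ and $\FF\subset\Sub(\La/I)$, the opposite inclusions being clear.

If a module $Y$ satisfies $\Hom_\La(I,Y)=0=\Hom_\La(Y,\La/I)$, then $Y=0$. Indeed, \eqref{key j} and Theorem \ref{gvector} show that $[Y]$ is orthogonal to the basis $w^{-1}\varpi_1,\dots,w^{-1}\varpi_n$.

Let $X\in\TT$, and let $X'\in\Fac I$ be the sum of the images of all maps $I\to X$. Since $\Ext^1_\La(I,X')=0$, we have $\Hom_\La(I,X/X')=0$. Also $\Hom_\La(X/X',\La/I)=0$, because $X/X'\in\TT$. Hence $X=X'\in\Fac I$.

Let $X\in\FF$, and let $X'$ be the intersection of the kernels of all maps $X\to\La/I$. Then $X/X'\in\Sub(\La/I)$. The space $\Ext^1_\La(\La/I,X/X')$ is a quotient of $\Hom_\La(I,X/X')=0$, so $\Ext^1_\La(X/X',\La/I)=0$ by \eqref{symmetry}. Every map $X'\to\La/I$ therefore extends to $X$, and so is zero. Also $\Hom_\La(I,X')=0$, because $X'\in\FF$. Hence $X'=0$ and $X\in\Sub(\La/I)$.
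\end{proof}

The remaining bijections in \cite[Section 4]{M} concern two-term silting complexes, related structures on derived categories, and subcategories of $\modd KQ$. They are obtained there by composing Theorem \ref{main} with correspondences due to other authors, which we do not reprove.

\end{document}
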